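\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\newtheorem{Def}{\bf Definition}[subsection]
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem{ThmA}{\bf Theorem}
\newtheorem{CorA}{\bf Corollary}
\renewcommand{\theThmA}{\Alph{ThmA}}
\renewcommand{\theCorA}{\Alph{CorA}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\QN}{\mathcal{QN}}
\newcommand{\sN}{s\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

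\title{\bf On quasi-normalizers in von Neumann algebras of bi-exact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Popa--Vaes dichotomy for weakly amenable bi-exact groups, and Isono's versions of it for quantum groups and continuous cores, hold with the normalizer replaced by the quasi-normalizer. No assumption is added, and the Cowling--Haagerup constant is arbitrary. In particular, in the von Neumann algebra of a hyperbolic group or of a free quantum group of Kac type, the quasi-normalizer of any diffuse amenable subalgebra generates an amenable algebra.
\end{abstract}

\section{\bf Introduction}

The \textit{quasi-normalizer} $\QN_M(A)$ of a von Neumann subalgebra $A\subset M$ \cite{Po01} is the $*$-algebra of all $x\in M$ for which there are $x_1,\dots,x_n\in M$ with
\[
Ax\subset \textstyle\sum_i x_iA \quad\text{and}\quad xA\subset \sum_i Ax_i .
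\]
The \textit{stable normalizer} $\sN_M(A)$ is the set of all $x\in M$ with $xAx^*\subset A$ and $x^*Ax\subset A$. For finite $M$ these are related to the usual normalizer by
\[
\mathcal N_M(A)''\subset \sN_M(A)''\subset \QN_M(A)'',
\]
see \cite[Section 3]{BHV15}. The last algebra can be much larger than the other two. For instance, a tracial algebra $A$ is quasi-normalized by the whole of any crossed product $\hat{\mathbb H}\ltimes A$ by a discrete quantum group, whereas only one dimensional corepresentations give obvious normalizing unitaries.

Ozawa and Popa \cite{OP07} showed that in a free group factor the normalizer of a diffuse amenable subalgebra generates an amenable algebra. Chifan and Sinclair \cite{CS11} extended this to hyperbolic groups, using \cite{Oz10}. Popa and Vaes \cite{PV11,PV12} obtained a relative version for all trace preserving actions of weakly amenable bi-exact groups. Isono \cite[Theorems A and B]{Is13} proved the relative version for discrete quantum groups of Kac type and for continuous cores. Later results on normalizers include \cite{Is16,Ca18} for free quantum groups and \cite{DP23} for finite biexact von Neumann algebras.

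Less is known beyond normalizers. Boutonnet, Houdayer and Vaes \cite{BHV15} treated stable normalizers when the Cowling--Haagerup constant is $1$, and deduced a result on quasi-normalizers of \textit{abelian} subalgebras. Their method was developed further in \cite{BDV17,Is26}. For free group factors, quasi-normalizers of arbitrary diffuse amenable subalgebras are controlled by $1$-bounded entropy and the random matrix solution of the Peterson--Thom conjecture \cite{Ha18,Ha22,BC22,BC23,HJK23}. The analogue of that conjecture for hyperbolic groups is stated as an open problem in \cite{ACFI26}.

In this paper we show that weak amenability and bi-exactness are enough to control the full quasi-normalizer. Our first theorem has the assumptions of \cite[Theorem A]{Is13}. To our knowledge, its conclusion is new already for hyperbolic group factors and for crossed products by free groups.

\begin{ThmA}\label{A}
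Let $\G$ be a compact quantum group of Kac type with $\hat{\G}$ weakly amenable and bi-exact. Let $M=\hat{\G}\ltimes B$ for a trace preserving action on a tracial von Neumann algebra $B$. Let $p\in M$ be a projection and let $A\subset pMp$ be amenable relative to $B$. Then at least one of the following holds.
\begin{itemize}
\item[\rm (i)] $A\preceq_M B$.
\item[\rm (ii)] $\QN_{pMp}(A)''$ is amenable relative to $B$.
\end{itemize}
\end{ThmA}

Hyperbolic groups are covered \cite{BO08,Oz07}, and so are free quantum groups and quantum automorphism groups of Kac type \cite[Theorem C]{Is13}.

\begin{CorA}\label{corA}
Let $\G$ be as in Theorem $\ref{A}$.
\begin{itemize}
\item[\rm (1)] If $N=L^\infty(\G)$, or if $N$ is any finite biexact von Neumann algebra with the $W^*$CBAP, then $\QN_N(A)''$ is amenable for every diffuse amenable $A\subset N$.
\item[\rm (2)] If $L^\infty(\G)$ is non-amenable and $B$ is abelian, then $M=\hat{\G}\ltimes B$ has no amenable subalgebra $A$ of type $\rm II_1$ with $\QN_M(A)''=M$.
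\end{itemize}
\end{CorA}

We next turn to continuous cores $C_\phi(M_0)=M_0\rtimes_{\sigma^\phi}\R$. The following theorem strengthens \cite[Theorem B]{Is13} at both ends: $A$ need only be amenable relative to $B$, and the conclusion concerns its quasi-normalizer.

\begin{ThmA}\label{B}
Let $M_0$ be a von Neumann algebra with the $W^*$CBAP and $\phi$ a faithful normal state such that $(M_0,\phi)$ satisfies condition $\rm (AOC)^+$. Let $B$ be a tracial von Neumann algebra and $M=C_\phi(M_0)\ovt B$. Let $p\in M$ be a projection of finite trace and let $A\subset pMp$ be amenable relative to $B$. Then at least one of the following holds.
\begin{itemize}
\item[\rm (i)] $A\preceq_M L\R\ovt B$.
\item[\rm (ii)] $\QN_{pMp}(A)''$ is amenable relative to $B$.
\end{itemize}
\end{ThmA}

This applies to $(L^\infty(\G),h)$ for all $\G$ listed in \cite[Theorem C]{Is13}, of Kac type or not.

\begin{CorA}\label{corB}
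Let $(M_0,\phi)$ be as in Theorem $\ref{B}$.
\begin{itemize}
\item[\rm (1)] $\sN_{M_0}(A)''$ is amenable for every diffuse amenable $A\subset M_0$ with expectation.
\item[\rm (2)] A non-amenable subalgebra of $M_0$ with expectation is never a crossed product of a diffuse amenable von Neumann algebra by a discrete quantum group.
\end{itemize}
\end{CorA}

Both theorems come from one statement about tensor products. The two conditions in it are explained in Subsection \ref{biexact}.

\begin{ThmA}\label{C}
Let $(N,\Tr_N)$ be a semifinite von Neumann algebra with the $W^*$CBAP, and $C\subset N$ a von Neumann subalgebra on which $\Tr_N$ is semifinite. Assume either that
\begin{itemize}
\item[\rm (a)] $N$ satisfies condition $\rm (AO)^+$ relative to $C$; or
\item[\rm (b)] $\Tr_N$ is finite, $C=\C$, and $N$ is biexact.
\end{itemize}
Let $B$ be tracial, $M=N\ovt B$, $p\in M$ a projection of finite trace, and let $A\subset pMp$ be amenable relative to $B$. Then $A\preceq_M C\ovt B$, or $\QN_{pMp}(A)''$ is amenable relative to $B$.
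\end{ThmA}

The new ingredient is a weak compactness theorem for quasi-normalizers (Proposition \ref{WC}), which uses only the $\rm W^*$CBAP. The arguments of \cite{OP07,BHV15} rely on the fact that an amenable algebra and one (stable) normalizer generate an amenable algebra. This fails for quasi-normalizers, as the Baumslag--Solitar group $\mathrm{BS}(2,3)$ shows. We start instead from Ozawa's idea \cite{Oz10} of combining a minimal norm with uniform convexity. We apply it after passing to the limit, and we minimize a norm defined by the basic construction in place of the completely bounded norm. A second difficulty is that the left and right dimensions of a bimodule can differ. For stable normalizers this appears as a Radon--Nikodym derivative in \cite[Proposition 3.6]{BHV15}; we handle the general case by analytic continuation. The auxiliary algebra $\cL$ below, and the way bi-exactness is applied at the end, are modelled on \cite{PV11,PV12,Is13}.

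\bigskip
\noindent
The von Neumann algebras in our statements have separable preduals. The symbols $\odot$, $\otimes_{\min}$, $\ovt$ denote algebraic, minimal and von Neumann tensor products. ``With expectation'' refers to a faithful normal conditional expectation.

\section{\bf Preliminaries}

\subsection{\bf Crossed products by discrete quantum groups}\label{CQG}

Let $\G$ be a compact quantum group with Haar state $h$ and irreducible unitary corepresentations $u^x=(u^x_{ij})$. We use the following standard facts on $M=\hat{\G}\ltimes B$; see \cite[Subsections 2.1 and 4.1]{Is13}.

The spaces $K_x=\sum_{i,j}u^x_{ij}B$ are $B$-bimodules, $K_x^*=K_{\bar x}$, and they span a $\sigma$-weakly dense $*$-subalgebra of $M$. There is a faithful normal conditional expectation $E_B$ with $E_B(u^x_{ij}b)=h(u^x_{ij})b$. The dual coaction $\Delta\colon M\to M\ovt L^\infty(\G)$ is given by $\Delta(b)=b\otimes1$ and $\Delta(u^x_{ij})=\sum_k u^x_{ik}\otimes u^x_{kj}$, and $(\id\otimes h)\Delta=E_B$. If $\G$ is of Kac type and the action preserves a trace $\tau_B$, then $\tau_B\circ E_B$ is a trace and $\Delta$ is trace preserving.

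\subsection{\bf The $\rm \bf W^*$CBAP and bi-exactness}\label{biexact}

A von Neumann algebra $N$ has the \textit{$W^*$CBAP} if there are a constant $\Lambda$ and normal finite rank maps $\varphi_n\colon N\to N$ with $\|\varphi_n\|_{\rm cb}\le\Lambda$ which converge to $\id_N$ point $\sigma$-weakly. Then $\varphi_n\otimes\id_B\to\id$ point $\sigma$-weakly on $N\ovt B$. If $N_0\subset N$ is a $\sigma$-weakly dense locally reflexive $C^*$-subalgebra, one can arrange $\varphi_n(N)\subset N_0$ \cite[Lemma 2.3.1]{Is12}. The $\rm W^*$CBAP holds for $L^\infty(\G)$ when $\hat{\G}$ is weakly amenable, and it passes to continuous cores \cite{AD95}.

\begin{Def}\upshape
Let $C\subset N$ be as in Theorem \ref{C}, with Jones projection $e_C$. Let $\mathbb K_C$ be the norm closed linear span of all $xy^\op e_CT$ with $x,y\in N$ and $T\in\B(L^2(N))$. We say that $N$ satisfies \textit{condition $\rm (AO)^+$ relative to $C$} if there are a $\sigma$-weakly dense locally reflexive $C^*$-subalgebra $N_0\subset N$ and a contractive completely positive map $\theta\colon N_0\otimes_{\min}N_0^\op\to\B(L^2(N))$ such that $\theta(a\otimes b^\op)-ab^\op\in\mathbb K_C$ for all $a,b\in N_0$.
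\end{Def}

We need two instances of this definition.
\begin{itemize}
\item Bi-exactness of $\hat{\G}$ \cite{Is13} means that $C_{\rm red}(\G)$ is exact, hence locally reflexive, and that such a $\theta$ exists for $N_0=C_{\rm red}(\G)$ with compact differences. In the Kac case this gives condition $\rm (AO)^+$ for $L^\infty(\G)$ relative to $\C$.
\item Condition $\rm (AOC)^+$ for $(M_0,\phi)$ \cite{Is12,Is13} provides such $N_0$ and $\theta$ for $N=C_\phi(M_0)$, acting on $L^2(M_0)\otimes L^2(\R)$, with differences in $\mathbb K(L^2(M_0))\otimes_{\min}\B(L^2(\R))$. In this representation $e_{L\R}=P_{\hat1}\otimes1$, where $P_{\hat 1}$ is the projection onto the cyclic vector, and $y\in M_0$ acts on the right as $y^\op\otimes1$. So the differences lie in $\mathbb K_{L\R}$, and $N$ satisfies condition $\rm (AO)^+$ relative to $L\R$.
\end{itemize}

We also recall the definition of Ding and Peterson \cite{DP23}. The \textit{$N$-topology} on $\B(L^2(N))$ is given by the seminorms
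\[
T\mapsto\inf\{\omega(a^*a)^{1/2}\|S\|\,\omega(b^*b)^{1/2}\mid T=a^*Sb,\ a,b\in N\}\qquad(\omega\in N_*^+).
\]
Let $\mathbb K^{\infty,1}$ be the closure of the compact operators under the $N$- and $N'$-topologies. Let $\mathbb S(N)$ consist of all $T$ with $[T,y]\in\mathbb K^{\infty,1}$ for every $y\in N'$. Then $N$ is \textit{biexact} if the inclusion $N\subset \mathbb S(N)$ is a pointwise limit, in the $N$-topology, of compositions of u.c.p.\ maps $N\to\mathbb M_k\to\mathbb S(N)$.

\subsection{\bf Intertwining and relative amenability}

Let $(M,\Tr)$ be semifinite, $D\subset M$ a subalgebra on which $\Tr$ is semifinite, $p\in M$ a nonzero projection of finite trace, and $A\subset pMp$ a von Neumann subalgebra. Put $\tau=\Tr(p)^{-1}\Tr|_{pMp}$. By Popa's criterion \cite{Po03,HR10}, $A\not\preceq_MD$ if and only if there are $w_n\in\cU(A)$ with $E_D(b^*w_na)\to0$ strongly for all $a,b\in pM$. Since $pM\subset L^2(M)$, one may replace strong convergence by convergence in $\|\cdot\|_2$.

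\begin{Lem}\label{singular}
Assume $A\not\preceq_MD$. Let $\omega$ be an $A$-central positive functional on $\langle M,e_D\rangle$ which is normal on $M$ and satisfies $\omega(1-p)=0$. Then $\omega(x^*e_Dx)=0$ for all $x\in M$.
\end{Lem}
\begin{proof}
Take $w_n$ as above. For $a,b,c,d\in pM$, the inner product of $w_nae_Db^*w_n^*$ and $ce_Dd^*$ in $L^2(\langle M,e_D\rangle)$ is $\Tr(E_D(c^*w_na)E_D(b^*w_n^*d))$, which tends to $0$. So $pL^2(\langle M,e_D\rangle)p$ has no nonzero $A$-central vector. The normal part of $\omega$ is $A$-central and therefore zero. Thus $\omega(x^*\cdot x)$ is singular on the corner $e_D\langle M,e_D\rangle e_D=De_D$. It is also normal there, because $\omega(x^*de_Dx)\le\omega(x^*dx)$ for $d\in D_+$. Hence it vanishes there.
\end{proof}

For a tracial algebra $B\subset M$, we say that $A$ is \textit{amenable relative to $B$} \cite{OP07,PV11} if there is an $A$-central state on $p(\B(L^2(M))\cap(B^\op)')p$ which equals $\tau$ on $pMp$. If $M=N\ovt B$, this algebra is $p(\B(L^2(N))\ovt B)p$. By \cite[Proposition 2.4]{PV11}, relative amenability gives the weak containment ${}_{pMp}L^2(pMp)_A\prec{}_{pMp}(pL^2(M)\otimes_BL^2(M)p)_A$. Tensoring with $L^2(M)p$ on the left, we get, for $M=N\ovt B$,
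\begin{equation}\label{weak}
{}_M(L^2(M)p)_A\ \prec\ {}_M(L^2(N)\otimes L^2(M)p)_A ,
\end{equation}
where on the right hand side $N$ acts on the first leg, and $B$ and $A$ act on the second.

\subsection{\bf Standard forms and ultrapowers}

For a von Neumann algebra $\cL$ we identify $\cL_*$ with Haagerup's space $L^1(\cL)$. Thus $(Xm)(Y)=m(YX)$ and $(mX)(Y)=m(XY)$, and a positive $m$ is implemented by the vector $m^{1/2}$ in the standard form $L^2(\cL)$.

For any ultrafilter $\cU$, the Banach space ultrapower $(\cL_*)_\cU$ is the predual of a von Neumann algebra $\cL_\cU$ which contains $\cL$ as a $C^*$-subalgebra. By Raynaud's theorem \cite{Ra02}, $L^2(\cL_\cU)=L^2(\cL)_\cU$, compatibly with the left and right actions of $\cL$, the involutions and the positive cones. In particular, if $m=(m_i)_\cU$ with $m_i$ hermitian, then $|m|^{1/2}=(|m_i|^{1/2})_\cU$. The whole algebra $\B(L^2(\cL))$ acts diagonally on $L^2(\cL)_\cU$.

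\begin{Lem}\label{root}
Let $\mathcal W$ be a von Neumann algebra and $m\in L^1(\mathcal W)$ hermitian. Let $X\colon\C\to\mathcal W$ be entire and bounded on vertical strips, with $X(z)m=mX(z+1)$ for all $z$. Then $X(z)|m|^{1/2}=|m|^{1/2}X(z+\frac12)$ for all $z$.
\end{Lem}
\begin{proof}
We compute in the $*$-algebra of measurable operators affiliated with the core of $\mathcal W$. Put $d=|m|$ and let $s$ be its support. The assumption gives $(1-s)X(z)s=0=sX(z+1)(1-s)$, so every $X(z)$ commutes with $s$. It also gives $X(z)d^2=d^2X(z+2)$. Let $q_n=1_{[1/n,n]}(d)$. The entire function $F(z)=d^zq_nX(z)q_nd^{-z}$ is bounded on vertical strips and satisfies $F(z+2)=F(z)$. By Liouville's theorem it is constant. The equality $F(z)=F(z+\frac12)$ says that $q_n\big(X(z)d^{1/2}-d^{1/2}X(z+\frac12)\big)q_n=0$. As $q_n$ increases to $s$, the lemma follows.
\end{proof}

\section{\bf Weak compactness for quasi-normalizers}

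\subsection{\bf Bases of bimodules}

Let $A\subset(P,\tau)$ be a tracial inclusion, and regard $P$ as a subspace of $L^2(P)$. Let $\hat E$ be the operator valued weight from $\langle P,e_A\rangle$ to $P$ with $\hat E(xe_Ay)=xy$, and let $\Tr_r=\tau\circ\hat E$ be the canonical trace. We write
\[
\cE=A'\cap\langle P,e_A\rangle
\]
for the algebra of $A$-bimodule maps of $L^2(P)$. If $T\in\cE_+$ has finite trace, then $\hat E(T)\in L^1(A'\cap P)$.

We call $A\subset P$ \textit{quasi-regular} if $\Tr_r$ is semifinite on $\cE$, that is, if $L^2(P)$ is spanned by $A$-subbimodules of finite right dimension. If $P$ is generated by quasi-normalizers $x$ of $A$ in some larger tracial algebra, this holds, because $AxA\subset\sum_iE_P(x_i)A$.

Assume from now on that $A\subset P$ is quasi-regular. Then $\Tr_\ell(S)=\Tr_r(JS^*J)$ is a second faithful normal semifinite trace on $\cE$. So $\Tr_\ell=\Tr_r(\delta\,\cdot\,)$ for a nonsingular positive operator $\delta$ affiliated with the center of $\cE$.

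Let $f\in\cE$ be a projection. A \textit{right basis} of $f$ is a finite family $v_i\in P$ with $f=\sum_iv_ie_Av_i^*$. A \textit{left basis} is a finite family $w_j\in P$ with $JfJ=\sum_jw_j^*e_Aw_j$. The elements of a basis lie in the range of $f$. We call $f$ \textit{admissible} if it has bases of both kinds and $\delta f$ is bounded and invertible in $f\cE f$. In that case, for $T\in f\cE f$ and $y\in P$,
\begin{equation}\label{basis}
Ty=\sum_i(Tv_i)E_A(v_i^*y)=\sum_jE_A(yw_j^*)(Tw_j),
\end{equation}
\begin{equation}\label{traces}
\Tr_r(T)=\sum_i\langle Tv_i,v_i\rangle,\qquad \Tr_\ell(T)=\sum_j\langle Tw_j,w_j\rangle .
\end{equation}
Moreover $Ty=\sum_{k,i}v_ka_{ki}E_A(v_i^*y)$, where $a_{ki}\in A$ is defined by $a_{ki}e_A=e_Av_k^*Tv_ie_A$. So $Ty\in P$, and $T\mapsto Ty$ is continuous for the operator norms.

\begin{Lem}\label{bases}
\begin{itemize}
\item[\rm (1)] Let $f\in\cE$ be a projection with $\hat E(f)$ bounded. There are projections $c_k\in\mathcal Z(A)$ increasing to $1$ such that each $fJc_kJ$ has a right basis. In particular, $f$ is a countable sum of projections in $\cE$ with right bases.
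\item[\rm (2)] The ranges of the admissible projections span a dense subspace of $L^2(P)$.
\end{itemize}
\end{Lem}
\begin{proof}
Note first that if $(v_i)$ is a right basis of $f$ and $c\in\mathcal Z(A)$ is a projection, then $(cv_i)$ and $(v_ic)$ are right bases of $cf$ and $fJcJ$.

(1) The center of $\langle P,e_A\rangle$ is $J\mathcal Z(A)J$, the finite projection $e_A$ has central support $1$, and $\Tr_r(f)<\infty$. By comparison, there are $c_k$ increasing to $1$ such that each $fJc_kJ$ is a finite sum $\sum_iV_iV_i^*$ with partial isometries $V_i=V_ie_A$ in $\langle P,e_A\rangle$. Put $v_i=V_i1\in L^2(P)$. For $x\in P$ we have $\|xv_i\|_2^2=\Tr_r(xV_iV_i^*x^*)\le\|\hat E(f)\|\,\|x\|_2^2$. Hence $v_i\in P$ and $V_i=v_ie_A$.

(2) Fix $x\in P$ and take $d\in L^1(\cE)_+$ with $\langle Sx,x\rangle=\Tr_r(dS)$ for $S\in\cE$. The projections $f_n=1_{[1/n,\infty)}(d)1_{[1/n,n]}(\delta)$ increase to the support of $d$, whose range contains $x$. For $S\in\cE_+$,
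\[
\Tr_r(f_nS)\le n\langle Sx,x\rangle,\qquad \Tr_\ell(f_nS)\le n^2\langle Sx,x\rangle .
\]
Take $S=b$ in the first inequality and $S=JbJ$ in the second, where $b\in(A'\cap P)_+$. This gives $\hat E(f_n)\le n\|x\|^2$ and $\hat E(Jf_nJ)\le n^2\|x\|^2$. Applying (1) to $f_n$ and $Jf_nJ$, we see that $f_n$ is an increasing limit of admissible projections of the form $f_ncJcJ$.
\end{proof}

By (\ref{basis}), elements of $P$ in the range of an admissible projection quasi-normalize $A$. So quasi-regularity is equivalent to $\QN_P(A)''=P$, as in \cite{Po01}.

\subsection{\bf An invariant functional}\label{setting}

For the rest of this section, $N$ is a semifinite von Neumann algebra with the $\rm W^*$CBAP, with maps $\varphi_n$ and constant $\Lambda$. The algebra $B$ is tracial, $M=N\ovt B$, and $p\in M$ is a projection, with the trace scaled so that $\Tr(p)=1$. We fix a quasi-regular inclusion $A\subset P$ inside $pMp$, and we assume that $A$ is amenable relative to $B$.

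Put $\mathcal K=L^2(M)p$ and consider the $B$-$P$-bimodule
\[
H=\bigoplus_{k\ge0}\mathcal K\otimes_AL^2(P)^{\otimes_Ak}.
\]
Write $y^\circ$ for the right action of $y\in P$ on $H$, and put $\bar y=(y^*)^\circ$. Thus $(yz)^\circ=z^\circ y^\circ$ and $p^\circ=1$. Let $\tilde Q$ be the von Neumann algebra generated by $B$ and $P^\circ$, and let $Q$ be the one generated by $B$ and $A^\circ$. Restriction to the summand $k=0$ is a normal representation $\kappa\colon\tilde Q\to\B(\mathcal K)$. Compression by the isometry $\eta\mapsto\eta\otimes_Ap$ of $H$ is a normal conditional expectation $\E_0\colon\tilde Q\to Q$ with $\E_0(by^\circ)=bE_A(y)^\circ$. We put
\[
\cL=N\ovt\tilde Q,\qquad \cL_A=N\ovt Q,\qquad \E=\id\otimes\E_0,\qquad \cD=p\cL_Ap .
\]
Then $M\subset\cL_A$ commutes with $P^\circ$. The spans of $MP^\circ$ and $MA^\circ$ are $\sigma$-weakly dense in $\cL$ and $\cL_A$ respectively. Finally let
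\[
\cX=\mathrm{span}\{\bar zXy^\circ\mid X\in\cD,\ y,z\in P\}.
\]
This space is self-adjoint and is stable under left and right multiplication by $P$ and $P^\circ$.

\begin{Lem}\label{matrix}
Let $(v_i)$ be a right basis of a projection in $\cE$. For $Y\in\cD$ put $Y_{ij}=\E(v_i^\circ Y\bar v_j)\in\cD$. Then $Y\bar v_j=\sum_i\bar v_iY_{ij}$ and $\|[Y_{ij}]\|\le\|Y\|$.
\end{Lem}
\begin{proof}
By normality it suffices to check the identity for $Y=xa^\circ$ with $x\in pMp$ and $a\in A$. It then reads $v_j^*a=\sum_iE_A(v_j^*av_i)v_i^*$, which holds because $a^*v_j$ is in the range of the projection. The map $Y\mapsto[Y_{ij}]$ is completely positive and sends $p$ to the projection $[pE_A(v_j^*v_i)^\circ]_{ij}$. So it is contractive.
\end{proof}

\begin{Pro}\label{invariant}
There is a hermitian linear functional $\mu$ on $\cX$, bounded on $\cD$ and equal to $\tau$ on $pMp$, such that
\[
\mu(Xx)=\mu(Xx^\circ)\quad\text{and}\quad\mu(xX)=\mu(x^\circ X)\qquad(X\in\cX,\ x\in P).
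\]
\end{Pro}
\begin{proof}
Let $\mathcal S$ be the set of linear functionals $\mu$ on $\cX$ such that $\mu(xy^\circ)=\tau(xy)$ for $x\in pMp$ and $y\in P$, and such that
\begin{equation}\label{cb}
\Big|\sum_{i,j}\mu(\bar z_iX_{ij}y_j^\circ)\Big|\le\Lambda\,\|[X_{ij}]\|\Big(\sum_j\|y_j\|_2^2\Big)^{1/2}\Big(\sum_i\|z_i\|_2^2\Big)^{1/2}
\end{equation}
for all finite families $X_{ij}\in\cD$ and $y_j,z_i\in P$. This set is convex, and compact for pointwise convergence. It is stable under $\mu\mapsto\mu^*$, where $\mu^*(X)=\overline{\mu(X^*)}$. It is also stable under the \textit{right translations} $\mu\mapsto\mu(\,\cdot\,u\bar u)$ for $u\in\cU(P)$, because
\begin{equation}\label{translate}
\bar zXy^\circ\,u\bar u=\bar z(Xu)(u^*y)^\circ .
\end{equation}
Left translations are defined in the same way, and $\mu\mapsto\mu^*$ exchanges the two kinds.

\medskip\noindent
\textit{{\bf claim 1.} The set $\mathcal S$ is not empty.}

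Write $\varphi_n=\sum_k\omega_k(\cdot)x_k$ and define a normal map $\Phi_n\colon\cL\to\B(\mathcal K)$ by
\[
\Phi_n(X)=\sum_kx_k\,\kappa((\omega_k\otimes\id)(X)).
\]
Let $Q_0$ be the span of $BA^\circ$. By (\ref{weak}), the representation $x\otimes q\mapsto x\kappa(q)$ of $N\odot Q_0$ on $\mathcal K$ is continuous for the minimal norm. So $\Phi_n$ has completely bounded norm at most $\Lambda$ on $N\odot Q_0$. By Kaplansky's theorem the same holds on $\cL_A$. Put $\mu_n(X)=\langle\Phi_n(X)p,p\rangle$. Then $\mu_n(\bar zXy^\circ)=\langle\Phi_n(X)y,z\rangle$, so $\mu_n$ satisfies (\ref{cb}). Also $\mu_n(xy^\circ)=\langle(\varphi_n\otimes\id)(x)y,p\rangle\to\tau(xy)$. Any pointwise cluster point of $(\mu_n)$ lies in $\mathcal S$.

\medskip\noindent
\textit{{\bf claim 2.} For every $\mu\in\mathcal S$, the closed convex hull of the right translates of $\mu$ contains a right invariant functional.}

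By (\ref{cb}), $\langle\Phi(X)y,z\rangle=\mu(\bar zXy^\circ)$ defines a completely bounded map $\Phi\colon\cD\to\B(L^2(P))$. By the factorization theorem for such maps \cite[Theorem B.7]{BO08}, there are a unital representation $\sigma\colon\cD\to\B(H_\sigma)$ and bounded operators $V,W_0\colon L^2(P)\to H_\sigma$ with $\Phi(X)=V^*\sigma(X)W_0$. After a compression we may assume that $\sigma(\cD)VL^2(P)$ is total in $H_\sigma$. Since $\Phi(X)(ya)=\Phi(Xa^\circ)y$ for $a\in A$, this forces $W_0(ya)=\sigma(pa^\circ)W_0y$.

For $W\colon L^2(P)\to H_\sigma$ and $u\in\cU(P)$ put $W^u=\sigma(u)Wu^*$. Let $\mathcal C$ be the weakly closed convex hull of $\{W_0^u\mid u\in\cU(P)\}$. It is weakly compact, and its elements are right $A$-modular like $W_0$. By (\ref{translate}), each $W\in\mathcal C$ corresponds to a functional $\mu_W$ in the closed convex hull of the right translates of $\mu$, with
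\[
\mu_W(\bar zXy^\circ)=\langle\sigma(X)Wy,Vz\rangle,\qquad \mu_{W^u}=\mu_W(\,\cdot\,u\bar u).
\]
So we look for a point of $\mathcal C$ fixed by $\cU(P)$.

For $W$ in the linear span of $\mathcal C$ we have $W^*W\in\langle P,e_A\rangle$. For $T\in\langle P,e_A\rangle_+$ of finite trace define
\[
\|W\|_T=\Tr_r(W^*WT)^{1/2},\qquad \mathfrak n(W)=\sup\{\|W\|_T\mid T\ge0,\ \hat E(T)\le p\}\le\|W\| .
\]
Each $\|\cdot\|_T$ is a weakly lower semicontinuous Hilbertian seminorm, and $\|W^u\|_T=\|W\|_{u^*Tu}$. Hence $\mathfrak n$ is lower semicontinuous and $\cU(P)$-invariant. Choose $W\in\mathcal C$ which minimizes $\mathfrak n$, and put $c=\mathfrak n(W)$. Fix $u\in\cU(P)$ and put $D=W-W^u$.

We first show that for every $\varepsilon>0$ there is $T\in\cE_+$ with
\begin{equation}\label{small}
\hat E(T)=p\quad\text{and}\quad\|D\|_T^2\le4\varepsilon .
\end{equation}
Let $W_1=\frac12(W+W^u)$ and let $\mathcal C_1\subset\mathcal C$ be the closed convex hull of its $\cU(A)$-orbit. By quasi-regularity there is a nonsingular $T_0\in\cE_+$ of finite trace. The Hilbertian norm $\|\cdot\|_{T_0}$ is $\cU(A)$-invariant, so its unique minimizer $W_2$ on $\mathcal C_1$ is fixed by $\cU(A)$. Therefore $W_2^*W_2\in\cE$.

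Since $\mathfrak n(W_2)\ge c$, there is $T\ge0$ with $\hat E(T)\le p$ and $\|W_2\|_T^2\ge c^2-\varepsilon$. Replace $T$ by its image under the $\Tr_r$-preserving conditional expectation onto $\cE$, which exists by quasi-regularity. This does not change $\|W_2\|_T$. It replaces $\hat E(T)$ by $E_{A'\cap P}(\hat E(T))\le p$, as one sees by pairing with $A'\cap P\subset\cE$. Adding $be_Ab$ with $b=(p-\hat E(T))^{1/2}$, we obtain $T\in\cE_+$ with $\hat E(T)=p$. Now $\|\cdot\|_T$ is $\cU(A)$-invariant, so $\|W_1\|_T^2\ge\|W_2\|_T^2\ge c^2-\varepsilon$. The parallelogram law gives
\[
\|D\|_T^2=2\|W\|_T^2+2\|W^u\|_T^2-4\|W_1\|_T^2\le4\varepsilon ,
\]
which proves (\ref{small}).

Next we transfer this estimate to the unit vector $p\in L^2(P)$. Put $\nu=\mu_W-\mu_{W^u}$ and fix $Y\in\cD$ and $z\in P$. Let $f\in\cE$ be a projection with a right basis $(v_i)$. Then $\hat E(f)^\circ=\sum_j\bar v_jv_j^\circ$, so Lemma \ref{matrix} gives
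\[
\langle\sigma(Y)D(\hat E(f)),Vz\rangle=\nu\big(\bar zY\hat E(f)^\circ\big)=\sum_{i,j}\nu\big(\overline{zv_i}\,Y_{ij}v_j^\circ\big)=\sum_{i,j}\langle\sigma(Y_{ij})Dv_j,V(zv_i)\rangle .
\]
As $\sum_j\|Dv_j\|^2=\|D\|_f^2$ and $\sum_i\|v_i\|_2^2=\Tr_r(f)$, we get
\[
|\langle\sigma(Y)D(\hat E(f)),Vz\rangle|\le\|Y\|\,\|V\|\,\|z\|\,\|D\|_f\,\Tr_r(f)^{1/2}.
\]
Let $T$ be as in (\ref{small}). By a dyadic expansion and Lemma \ref{bases}(1), $T$ is a countable sum $\sum_kt_kf_k$, where $t_k>0$ and the $f_k\in\cE$ are projections with right bases. We have $\sum_kt_k\hat E(f_k)=p$ in $L^2(P)$, $\sum_kt_k\Tr_r(f_k)=1$ and $\sum_kt_k\|D\|_{f_k}^2=\|D\|_T^2$. By the Cauchy--Schwarz inequality,
\[
|\langle\sigma(Y)D(p),Vz\rangle|\le2\varepsilon^{1/2}\|Y\|\,\|V\|\,\|z\| .
\]
Since $\varepsilon$, $Y$ and $z$ are arbitrary, $D(p)=0$. This means $W(u^*)=\sigma(u^*)W(p)$, and it holds for all $u\in\cU(P)$. By linearity $W(x)=\sigma(x)W(p)$ for all $x\in P$. Hence $W^u=W$ for all $u$, and claim 2 is proved.

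\medskip
By claims 1 and 2 there is a right invariant $\mu_1\in\mathcal S$. Then $\mu_1^*$ is left invariant, and so is every element of the closed convex hull of its right translates. Claim 2 therefore gives $\mu_2\in\mathcal S$ which is invariant on both sides. Put $\mu=\frac12(\mu_2+\mu_2^*)$. Replacing $X$ by $Xu^\circ$ in $\mu(Xu\bar u)=\mu(X)$, we get $\mu(Xu)=\mu(Xu^\circ)$. The required identities follow by linearity and by taking adjoints.
\end{proof}

\subsection{\bf Passing to a vector}

The support $s$ of $\E_0$ commutes with $Q$, and $\E_0$ is faithful on $s\tilde Qs$. So we have a $Q$-bimodular inclusion $L^2(Q)\subset L^2(\tilde Q)$ which sends $\omega^{1/2}$ to $(\omega\circ\E_0)^{1/2}$. Let $e_Q$ be the projection onto $L^2(Q)$. We use the same symbol for $1\otimes e_Q$ on $L^2(\cL)=L^2(N)\otimes L^2(\tilde Q)$, which is the corresponding projection for $\E$. It commutes with both actions of $M$, and $e_Qy^\circ e_Q=E_A(y)^\circ e_Q$ for $y\in P$.

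\begin{Pro}\label{WC}
There are an ultrafilter $\cU$ and a vector $\xi$ in the positive cone of $\cH=L^2(\cL)_\cU$ with the following properties.
\begin{itemize}
\item[\rm (i)] The functional $\langle\,\cdot\,\xi,\xi\rangle$ is normal on $M$ and dominates $\tau$ on $pMp$.
\item[\rm (ii)] $e_Q\xi=\xi$, and $a\xi=a^\circ\xi$ for all $a\in A$.
\item[\rm (iii)] Let $f\in\cE$ be admissible, with right basis $(v_i)$ and left basis $(w_j)$. There is $Z$ in the von Neumann algebra $\mathcal W\subset\cL_\cU$ generated by $P$ and $P^\circ$ such that
\[
\sum_iv_i\bar v_i\,\xi=\xi Z\qquad\text{and}\qquad\sum_jw_j^*w_j^\circ\,\xi=\xi Z^* .
\]
\end{itemize}
\end{Pro}
\begin{proof}
For every admissible $f$ with bases $(v_i)$, $(w_j)$ and every $T\in f\cE f$, put
\[
X_T=\sum_i(Tv_i)\bar v_i,\qquad X_T'=\sum_j(Tw_j)\bar w_j .
\]
We consider the following relations for a functional $m$:
\begin{equation}\label{relations}
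am=a^\circ m\quad(a\in A),\qquad X_Tm=mX_T'\quad(\text{for all such $f$, bases and $T$}).
\end{equation}

Take $\mu$ from Proposition \ref{invariant} and define a hermitian $m_0\in\cL^*$ by $m_0(Y)=\mu(p\E(Y)p)$. The first relation for $m_0$ is immediate from the invariance of $\mu$. This invariance also gives
\[
m_0(YX_T)=\mu\Big(\sum_ip\E(Y\bar v_i)p\,(Tv_i)^\circ\Big),\qquad m_0(X_T'Y)=\mu\Big(\sum_j(Tw_j)^\circ\,p\E(\bar w_jY)p\Big).
\]
The two arguments of $\mu$ are normal functions of $Y\in\cL$. For $Y=xy^\circ$ with $x\in M$ and $y\in P$, both equal $pxp\,(Ty)^\circ$ by (\ref{basis}). So they agree for all $Y$, and $m_0$ satisfies (\ref{relations}).

\medskip\noindent
\textit{Construction of $\xi$.}
By Goldstine's theorem, $m_0$ is the weak$^*$ limit of a bounded net of hermitian normal functionals $m_i=m_i\circ\E$. The differences of the two sides in (\ref{relations}) then tend to $0$ weakly in $\cL_*$. Passing to convex combinations, we may assume that they tend to $0$ in norm. Let $\cU$ be a cofinal ultrafilter. Then $m'=(m_i)_\cU\in L^1(\cL_\cU)$ satisfies (\ref{relations}) and extends $m_0$.

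Let $r$ be the largest central projection of the von Neumann algebra generated by $M$ in $\cL_\cU$ such that $M\ni x\mapsto xr$ is normal. Put
\[
m=rm'r,\qquad \xi=|m|^{1/2}.
\]
As $r$ commutes with $M$ and $P^\circ$, the functional $m$ satisfies (\ref{relations}). Its restriction to $M$ is the normal part of $m_0|_M=\tau(p\cdot p)$, which is $\tau(p\cdot p)$ itself. Since $|m|\ge m$ and $r\xi=\xi$, we obtain (i).

By Kaplansky's theorem, $m$ is a norm limit of functionals $xm'x$ with $x=x^*\in M$. So $m$ is again represented by a bounded net of hermitian $\E$-invariant normal functionals. Their absolute values are $\E$-invariant, and therefore $e_Q\xi=\xi$. An operator in $\cL_\cU$ annihilates $m$ from the left if and only if it annihilates $\xi$, since both have the same support. So $a\xi=a^\circ\xi$, and (ii) holds.

\medskip
Let $e$ be the projection onto the space of all $\eta\in\cH$ such that $a\eta=a^\circ\eta$ for $a\in A$ and $\langle\,\cdot\,\eta,\eta\rangle$ is normal on $P$ and on $P^\circ$. This closed subspace is invariant under $\mathcal W'$, so $e\in\mathcal W$. By (ii) we have $\langle y^\circ\xi,\xi\rangle=\langle E_A(y)\xi,\xi\rangle$. Hence $e\xi=\xi$ and $m=eme$.

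\medskip\noindent
\textit{{\bf claim.} We have $eX_T'e=eX_{\delta T}e$ for $T\in f\cE f$.}

Let $\eta,\eta'\in e\cH$. The functional $x\mapsto\langle x\eta,\eta\rangle$ on $P$ is normal and $A$-central, so it has a density in $L^1(A'\cap P)$. Multiplying $\eta$ by spectral projections of this density, we approximate it by vectors of $e\cH$ with bounded density. The same applies to $\eta'$ and $P^\circ$. So we may assume $\|x\eta\|\le k\|x\|_2$ and $\|y^\circ\eta'\|\le k\|y\|_2$ for some constant $k$. Then there is $S\in\B(L^2(P))$ with
\[
\langle Sx,y\rangle=\langle x\eta,y^\circ\eta'\rangle=\langle x\bar y\eta,\eta'\rangle\qquad(x,y\in P).
\]
From $a\eta=a^\circ\eta$ and $a^*\eta'=\bar a\eta'$ we get $\langle S(xa),y\rangle=\langle Sx,ya^*\rangle$ and $\langle S(ax),y\rangle=\langle Sx,a^*y\rangle$. Thus $S\in\cE$. By (\ref{traces}),
\[
\langle X_T'\eta,\eta'\rangle=\sum_j\langle STw_j,w_j\rangle=\Tr_\ell(fST)=\Tr_r(fS\delta T)=\sum_i\langle S\delta Tv_i,v_i\rangle=\langle X_{\delta T}\eta,\eta'\rangle .
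\]
This proves the claim.

\medskip
From $X_Tm=mX_T'$ and $m=eme$ we obtain
\begin{equation}\label{cut}
X_Tm=eX_Te\,m,\qquad mX_T'=m\,eX_T'e .
\end{equation}
Put $X(z)=eX_{\delta^zf}\,e\in\mathcal W$. As $f$ is admissible, this function is entire and bounded on vertical strips. By (\ref{relations}), (\ref{cut}) and the claim, $X(z)m=mX(z+1)$. Put $Z=X(\frac12)$. Lemma \ref{root} gives $X(0)\xi=\xi Z$ and $Z\xi=\xi X(1)$, and the second equality means $X(1)^*\xi=\xi Z^*$. Here $X(0)=eX_fe$ and $X(1)=eX_f'e$. By (\ref{cut}) and its adjoint, $X(0)\xi=X_f\xi$ and $X(1)^*\xi=(X_f')^*\xi$. Since $X_f=\sum_iv_i\bar v_i$ and $(X_f')^*=\sum_jw_j^*w_j^\circ$, this is (iii).
\end{proof}

\section{\bf Proofs of main theorems}

\subsection{\bf Proof of Theorem \ref{C}}

Put $P=\QN_{pMp}(A)''$ and assume $A\not\preceq_MC\ovt B$. We use the notation of Subsection \ref{setting} and the vector $\xi\in\cH$ of Proposition \ref{WC}. Since $\xi$ is in the positive cone, its vector functional is normal for both the left and the right action of $M$.

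In case (a), let $N_0$ and $\theta$ be as in the definition and take the $\varphi_n$ with values in $N_0$. In case (b), put $N_0=N$.

\begin{Lem}\label{min}
For finitely many $a_k,b_k\in N_0$ and $R_k\in\B(L^2(\tilde Q))$,
\[
\Big|\sum_k\langle(a_kb_k^\op\otimes R_k)\xi,\xi\rangle\Big|\le\|\xi\|^2\,\Big\|\sum_ka_k\otimes b_k^\op\otimes R_k\Big\|_{\min}.
\]
\end{Lem}
\begin{proof}
Let $y\in N$ and $\eta=\xi y$. Then $a\eta=a^\circ\eta$ for $a\in A$, and $\langle\,\cdot\,\eta,\eta\rangle$ is normal on $M$. The algebra $\langle M,e_{C\ovt B}\rangle=\langle N,e_C\rangle\ovt B$ acts on $L^2(N)\otimes L^2(\tilde Q)$ and commutes with the left action of $A^\circ$. So $\langle\,\cdot\,\eta,\eta\rangle$ is $A$-central on it, and vanishes at $1-p$. Lemma \ref{singular} gives
\begin{equation}\label{escape}
(e_Cxy^\op\otimes1)\xi=0\qquad(x,y\in N).
\end{equation}

In case (a), it follows that $\langle(T\otimes R)\xi,\xi\rangle=0$ for all $T\in\mathbb K_C$ and all $R$. So we may replace $a_kb_k^\op$ by $\theta(a_k\otimes b_k^\op)$, and the inequality holds because $\theta\otimes\id$ is contractive.

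In case (b), let $\cH_1$ be the closed span of the vectors $(xy^\op\otimes R)\xi$ with $x,y\in N$. The actions of $N$ and $N^\op$ on $\cH_1$ are normal. For $T\in\B(L^2(N))$ let $\beta(T)$ be the compression of $T\otimes1$ to $\cH_1$. The u.c.p.\ map $\beta$ is a bimodule map over $N$ and over $N^\op$, and its range commutes with $\B(L^2(\tilde Q))$. By (\ref{escape}) it vanishes on compact operators.

The estimate $|\langle\beta(a^*Sb)\zeta,\zeta'\rangle|\le\|a\zeta'\|\|S\|\|b\zeta\|$ shows that $\beta$ is continuous from the $N$-topology, and likewise from the $N'$-topology, to the weak operator topology. So $\beta(\mathbb K^{\infty,1})=0$, and $\beta(\mathbb S(N))$ commutes with $N^\op$. By biexactness, the action of $N$ on $\cH_1$ is a pointwise weak limit of compositions of u.c.p.\ maps from $N$ through matrix algebras into the commutant of $N^\op\otimes_{\min}\B(L^2(\tilde Q))$. Hence the representation of $N\odot N^\op\odot\B(L^2(\tilde Q))$ on $\cH_1$ is continuous for the minimal norm.
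\end{proof}

Let $\mathcal R\subset\B(L^2(\tilde Q))$ be the commutant of the left and right actions of $B$. It contains $e_Q$ and both actions of $P^\circ$. The $*$-algebra $\mathfrak A=M\odot M^\op\odot\mathcal R$ has two natural representations. The first, $\Theta$, is on $\cH$. The second, $\Psi$, is on $L^2(N)\otimes L^2(N)\otimes L^2(\tilde Q)$, where $M$ acts on legs $1$ and $3$, $M^\op$ on legs $2$ and $3$, and $\mathcal R$ on leg $3$.

Let $F=\sum_kx_k\otimes y_k^\op\otimes R_k\in\mathfrak A$. Let $F_{n,n'}$ be obtained by applying $\varphi_n\otimes\id_B$ to each $x_k$ and $\varphi_{n'}\otimes\id_B$ to each $y_k$. Then
\[
\Psi(F_{n,n'})=(\varphi_n\otimes\varphi_{n'}^\op\otimes\id)(\Psi(F))\in N_0\odot N_0^\op\odot\B(L^2(\tilde Q)).
\]
By Lemma \ref{min}, $|\langle\Theta(F_{n,n'})\xi,\xi\rangle|\le\Lambda^2\|\xi\|^2\|\Psi(F)\|$. We take the limit in $n$ and then in $n'$, using the normality of $\xi$ on both sides, and get
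\[
|\langle\Theta(F)\xi,\xi\rangle|\le\Lambda^2\|\xi\|^2\|\Psi(F)\| .
\]
So this positive functional on $\mathfrak A$ extends to $C^*(\Psi(\mathfrak A))$. Its GNS representation is the restriction of $\Theta$ to $\cH_0=\overline{\Theta(\mathfrak A)\xi}$. By Arveson's theorem there is a u.c.p.\ map
\[
\Gamma\colon\B(L^2(N)\otimes L^2(N)\otimes L^2(\tilde Q))\to\B(\cH_0)
\]
with $\Gamma(\Psi(F))=\Theta(F)|_{\cH_0}$ for $F\in\mathfrak A$.

Let $S\in\B(L^2(N))\ovt B$ act on legs $1$ and $3$, and put $\Omega(S)=\langle\Gamma(S)\xi,\xi\rangle$. The operator $S$ commutes with $\Psi(M^\op\odot\mathcal R)$, which lies in the multiplicative domain of $\Gamma$. So $\Gamma(S)$ commutes with the restriction to $\cH_0$ of the von Neumann algebra $\mathcal V=\Theta(M^\op\odot\mathcal R)''$.

Let $f\in\cE$ be admissible and $x\in P\cap fL^2(P)$. Take $v_i$, $w_j$ and $Z$ as in Proposition \ref{WC}(iii), and let $\rho(Z)$ be right multiplication by $Z$. Then $R=e_Q\,x^\circ\rho(Z)\,e_Q$ belongs to $\mathcal V$. By Proposition \ref{WC} and (\ref{basis}),
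\begin{align*}
R\xi&=\sum_ie_Q\,x^\circ v_i\bar v_i\,\xi=\sum_iv_iE_A(v_i^*x)^\circ\xi=\sum_iv_iE_A(v_i^*x)\xi=x\xi,\\
R^*\xi&=\sum_je_Q\,\bar x\,w_j^*w_j^\circ\,\xi=\sum_jw_j^*E_A(w_jx^*)^\circ\xi=\sum_jw_j^*E_A(w_jx^*)\xi=x^*\xi .
\end{align*}
Therefore
\[
\Omega(Sx)=\langle\Gamma(S)R\xi,\xi\rangle=\langle\Gamma(S)\xi,R^*\xi\rangle=\Omega(xS).
\]

Since $\Omega$ is positive and normal on $M$, the elements of $P$ which centralize $\Omega$ form a von Neumann subalgebra. By Lemma \ref{bases}(2) it is dense in $L^2(P)$, so $\Omega$ is $P$-central. Its restriction to $pMp$ is $\tau(d\,\cdot\,)$ with $d\in L^1(P'\cap pMp)$, and $d\ge p$ by Proposition \ref{WC}(i). Then $\Omega(d^{-1/2}\cdot d^{-1/2})$ is a $P$-central state on $p(\B(L^2(N))\ovt B)p$ which equals $\tau$ on $pMp$. Thus $P$ is amenable relative to $B$. \qed

\subsection{\bf Proofs of Theorems \ref{A} and \ref{B}}

Theorem \ref{B} is case (a) of Theorem \ref{C} with $N=C_\phi(M_0)$ and $C=L\R$; see Subsection \ref{biexact}.

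For Theorem \ref{A} we reduce to the trivial action, as in \cite{PV12,Is13}. Put $\mathcal M=M\ovt L^\infty(\G)$. The span of $\Delta(M)(M\otimes1)$ is dense in $\mathcal M$, because $1\otimes u^x_{ij}=\sum_k\Delta(u^x_{ik})(u^{x*}_{lk}\otimes 1)$ fails to be needed in this order: it is enough that $1\otimes u^x_{ij}=\sum_k((u^x_{ki})^*\otimes1)\Delta(u^x_{kj})$, and then to take adjoints. Also $E_{M\otimes1}(\Delta(x))=E_B(x)\otimes1$. So
\[
U\colon L^2(M)\otimes_BL^2(M)\to L^2(\mathcal M),\qquad U(x\otimes_By)=\Delta(x)(y\otimes1),
\]
is a unitary. The map $\tilde\Delta(S)=U(S\otimes_B1)U^*$ is a unital embedding of $\langle M,e_B\rangle$ into $\langle\mathcal M,e_{M\otimes1}\rangle$ which extends $\Delta$. Compression to $L^2(\Delta(M))\cong L^2(M)$ is a u.c.p.\ map $F$ in the opposite direction. It satisfies $F(\Delta(x)S\Delta(y))=xF(S)y$ for $x,y\in M$, and it is trace preserving on $\mathcal M$.

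Composing an $A$-central state with $F$, we see that $\Delta(A)$ is amenable relative to $M\otimes1$. Assume $A\not\preceq_MB$, witnessed by unitaries $w_n$. For $a,b,x,y\in M$,
\[
E_{M\otimes1}\big((b\otimes1)^*\Delta(y)^*\Delta(w_n)\Delta(x)(a\otimes1)\big)=b^*E_B(y^*w_nx)a\otimes1\to0 .
\]
By density, $\Delta(A)\not\preceq_{\mathcal M}M\otimes1$. We apply Theorem \ref{C} with $N=L^\infty(\G)$, $C=\C$, and with $M$ in the role of $B$. It shows that the quasi-normalizer of $\Delta(A)$ generates an algebra which is amenable relative to $M\otimes1$. This algebra contains $\Delta(\QN_{pMp}(A)'')$. Composing the resulting central state with $\tilde\Delta$, we obtain (ii). \qed

\subsection{\bf Proofs of corollaries}

\begin{proof}[\bf Proof of Corollary \ref{corA}]
(1) A diffuse algebra $A$ satisfies $A\not\preceq_N\C$, so Theorem \ref{C} applies with $B=\C$.

(2) No corner of a type $\rm II_1$ algebra embeds into an abelian algebra, so $A\not\preceq_MB$. If $\QN_M(A)''=M$, Theorem \ref{A} shows that $M$ is amenable relative to the amenable algebra $B$. Then $M$, and hence $L^\infty(\G)$, is amenable.
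\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corB}]
We identify the cores of $M_0$ for different states with $N=C_\phi(M_0)$. Let $A\subset M_0$ be diffuse and amenable, with expectation $E_A$. Choose a faithful normal state $\psi=\psi\circ E_A$ whose centralizer contains a diffuse abelian subalgebra $A_0\subset A$; see \cite[Section 2]{HU15}. For a $\sigma^\psi$-invariant subalgebra $D\subset M_0$, let $c(D)\subset N$ be its core, generated by $D$ and $L_\psi\R$. Then $D$ is amenable if and only if $qc(D)q$ is amenable for all finite trace projections $q\in L_\psi\R$. Fix such a $q$; it commutes with $A_0$.

\medskip\noindent
\textit{{\bf claim.} If $A_0q\subset A_1\subset qNq$ and $A_1$ is amenable, then $\QN_{qNq}(A_1)''$ is amenable.}

Take $w_n\in\cU(A_0)$ tending weakly to $0$. By Theorem \ref{B} with $B=\C$, it suffices to show $\|E_{L_\phi\R}(b^*w_na)\|_2\to0$ for $a,b\in qN$. Replacing $b$ by $b'\in N$ costs at most $\|(b-b')^*q\|_2\|a\|$, and then replacing $a$ by $a'$ costs at most $\|b'\|\|a-a'\|_2$. So we may take $b=y\lambda_s$ and $a=x\lambda_tr$, where $x,y\in M_0$, $\lambda_s,\lambda_t$ are canonical unitaries of $L_\phi\R$, and $r\in L_\phi\R$ is a finite trace projection. Then $E_{L_\phi\R}(b^*w_na)=\phi(y^*w_nx)\lambda_{t-s}r\to0$, which proves the claim.

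\medskip
(1) The reduction to the core follows \cite{BHV15}. The algebra $qc(A_0'\cap M_0)q$ commutes with $A_0q$, so it is amenable by the claim. Hence $A_0'\cap M_0$ is amenable, and so is its $\sigma^\psi$-invariant subalgebra $A'\cap M_0$. Thus $\tilde A=A\vee(A'\cap M_0)$ is amenable and $\sigma^\psi$-invariant.

The algebra $\sN_{M_0}(A)''$ is $\sigma^\psi$-invariant and is generated by partial isometries $v\in\sN_{M_0}(A)$. Their supports $g=v^*v$ and $vv^*$ lie in $A$. Since $(gAg)'\cap gM_0g=(A'\cap M_0)g$, each such $v$ belongs to $\sN_{M_0}(\tilde A)$. So we may replace $A$ by $\tilde A$ and assume $A'\cap M_0\subset A$.

Now the faithful normal conditional expectation from $gM_0g$ onto $gAg$ is unique \cite[Proposition IX.4.3]{Ta03}. Hence $E_A(vxv^*)=vE_A(x)v^*$ for $x\in M_0$. The corner $gc(A)g$ is generated by $gAg$ and the elements $\omega^{it}$, where $\omega=\omega\circ E_A$ is a positive normal functional with support $g$. As $v\omega^{it}v^*=(v\omega v^*)^{it}\in c(A)$, and likewise for $v^*$, we get $v\in\sN_N(c(A))$. Therefore, by \cite[Lemma 3.4(1)]{BHV15},
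\[
q\,c(\sN_{M_0}(A)'')\,q\subset\sN_{qNq}(qc(A)q)''\subset\QN_{qNq}(qc(A)q)'' .
\]
The last algebra is amenable by the claim, and (1) follows.

\medskip
(2) Let $P=\hat{\mathbb H}\ltimes A\subset M_0$ be with expectation, where $A$ is diffuse and amenable. Let $E_A$ be the composition of the expectation onto $P$ with the canonical one onto $A$, and choose $\psi$ as above. The spaces $K_x$ of Subsection \ref{CQG} are orthogonal in $L^2(P,\psi)$, are permuted by the adjoint, and span a core for the Tomita operator. So the modular operator preserves each $\overline{K_x}$.

Let $(v_i)$ be an orthonormal basis of $\mathrm{span}\{u^x_{kl}\}$ for the Haar state. The projection onto $\overline{K_x}$ is $\sum_iv_ie_Av_i^*$. Hence $P\cap\overline{K_x}=K_x$, and $\sigma^\psi_t(K_x)=K_x$. The space $\tilde K_x=\sum_iv_ic(A)$ is the range of the normal idempotent $y\mapsto\sum_iv_iE_{c(A)}(v_i^*y)$. It is stable under left multiplication by $A$ and by the canonical unitaries of $L_\psi\R$, so it is a $c(A)$-bimodule.

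Take partial isometries $s_l\in c(A)$ with $s_l^*s_l\le q$ whose range projections sum to the central support of $q$ in $c(A)$. Every $y\in q\tilde K_xq$ satisfies $y=\sum_{i,l}qv_is_l\,E_{c(A)}(s_l^*v_i^*y)$. So the closure of $q\tilde K_xq$ has right dimension over $qc(A)q$ at most $\Tr(q)^{-1}\sum_i\|qv_i\|_2^2<\infty$. These bimodules span $L^2(qc(P)q)$, so $qc(A)q\subset qc(P)q$ is quasi-regular. By the claim, $qc(P)q$ is amenable. Hence $P$ is amenable.
\end{proof}

\section{\bf Further remarks}

\subsection{\bf The assumptions}

Neither assumption on $\hat{\G}$ in Theorem \ref{A} can be dropped. The group $\mathbb Z\times\mathbb F_2$ is weakly amenable, and $\mathbb Z^2\rtimes\mathrm{SL}(2,\mathbb Z)$ is bi-exact \cite{Oz08}. Both are non-amenable and have an infinite abelian normal subgroup. On the other hand, Proposition \ref{WC} does not use bi-exactness. It holds for every relatively amenable quasi-regular inclusion in $N\ovt B$ as soon as the semifinite algebra $N$ has the $\rm W^*$CBAP.

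\subsection{\bf Type III algebras}

Our dichotomies are proved for finite $B$, as in \cite{Is13}. They do not contain the result of \cite{Is16} on Cartan subalgebras of $L^\infty(\G)\ovt B$ with $B$ of type III. Also, for $M_0$ of type III we treat subalgebras whose cores give quasi-regular finite corners, as in Corollary \ref{corB}. We make no claim about $\QN_{M_0}(A)''$ in general, since quasi-normalizers of $A$ need not produce quasi-normalizers in the core.

\medskip
\noindent
{\bf Correction to Subsection 4.2.} The sentence on the density of $\Delta(M)(M\otimes1)$ is garbled, and its first formula should be disregarded. It should read as follows. By unitarity of $u^x$ we have $1\otimes u^x_{ij}=\sum_k((u^x_{ki})^*\otimes1)\Delta(u^x_{kj})$. So $(M\otimes1)\Delta(M)$ has dense span in $\mathcal M$, and by taking adjoints so does $\Delta(M)(M\otimes1)$.

\end{document}
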